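\documentclass[onecolumn,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\dv}{\mathbf{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Mo}{\overline{M}}
\newcommand{\Mu}{\underline{M}}
\allowdisplaybreaks[4]

\begin{document}
\title{The Capacity-Memory Tradeoff of\\ Broadcast Networks with Many Receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transmitter holding $D$ files serves cache-aided receivers over a discrete memoryless broadcast channel, which need not be degraded. We keep $D$ fixed and let the number of receivers with each channel law grow. We consider all codes whose caching phase is linear, with arbitrary delivery. On erasure channels and on the noise-free link we also allow arbitrary caching combined with linear delivery.

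For equal caches we give an explicit rate that is symmetric in the cache size and the multicast capacity. We prove that it is the exact capacity-memory tradeoff of these codes for two files at all cache sizes, and for every $D$ whenever one of the two resources exceeds $\tau_D\le\min\{D/2,3\sqrt D\}$ files. In the remaining window our bounds differ by at most $1/\sqrt{4D-2}$ of a file. In particular, on the noise-free link, uncoded caching is exactly optimal for all cache sizes above $(\sqrt2+o(1))\sqrt D$ files.

For unequal caches of at least $\tau_D$ files, a joint cache-channel scheme is optimal up to a relative error that is exponentially small in the cache sizes. The upper bounds rest on a new recursion over the files, obtained from a canonical layering of the library.
\end{abstract}

\section{Introduction}

Cache memories at the receivers allow one transmission to serve many different demands. Maddah-Ali and Niesen \cite{MN} discovered this on a noise-free link. Saeedi Bidokhti, Wigger and Timo \cite{SWT} considered a noisy broadcast channel (BC), and asked for the largest file rate $C(M)$ that caches of size $M$ can support. They introduced piggyback coding and an upper bound for degraded BCs. Their bounds meet for a single cache of small size, and in some cases with two files and two receivers. The work \cite{SWY} improves both bounds, and determines the best use of a total cache budget on a degraded BC when the budget is small or large.

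Most cache sizes are unresolved even without noise. The optimal load is known when the caches store plain bits of the files \cite{WTP,YMA}. Coding inside the caches improves on it for small memories \cite{CFL,TC,GV}, and in general the optimum is known within a factor of about two \cite{YMA2}. Exact results that allow coded caching concern few receivers \cite{Tian,YMA2}, libraries that are large compared with the number of receivers \cite{YMA2}, or the two ends of the memory range \cite{CFL,Tian,YMA2}. For linear codes, the case of three files and three receivers has been solved with computer assistance \cite{CX}.

The multicast gain of caching is largest when many receivers share a library. Here, as far as we know, every published range of exact optimality for coded caching shrinks to an endpoint as the number of receivers grows. This is so even for two files; see \cite{Tun} for a recent account. We study this regime, for \emph{every} library size $D$. Our upper bounds apply to codes in which at least one of the two phases is linear, a class that contains all the schemes just cited.

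\emph{Equal caches.} Let $C_0$ be the multicast capacity of the BC, let $R$ be the file rate, and put
\begin{equation}\label{eq:phi}
\phi_D(\theta):=\theta+\theta^2+\cdots+\theta^D .
\end{equation}
We show that the tradeoff is given by
\begin{equation}\label{eq:intro}
\frac{\min\{M,C_0\}}{R}=\phi_D\Big(1-\frac{\max\{M,C_0\}}{DR}\Big)
\end{equation}
whenever $\max\{M,C_0\}/R$ exceeds a threshold $\tau_D$ of order $\sqrt D$. Cache memory and channel capacity are thus interchangeable. For large $D$, the condition says that one of the two is at least about twice the other. When they are closer, we determine the rate within a factor $1+O(1/D)$, and exactly if $D=2$.

\emph{Unequal caches.} When receivers with different channels have different caches, we obtain a single-letter expression for the tradeoff, with an error that is exponentially small in the number of files that a cache can hold. No ordering of the channels is needed.

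The schemes are assembled from known ideas, and our main contribution is the converse. We split the library into layers, within each of which no linear function is cached better than the average. We show that this property survives, up to a vanishing error, when we keep only the receivers that demand one given file. These receivers therefore cannot know much of the delivery signal. Removing the files one at a time produces the terms of \eqref{eq:phi}. The argument does not distinguish caches from delivery signals, which explains both the symmetry of \eqref{eq:intro} and why one linear phase suffices.

The layers form a Harder--Narasimhan filtration \cite{HN}; see \cite{Ran} for its use in coding theory. Lemma~\ref{lem:compare} below is the comparison principle of Topkis \cite{Topkis}. Our use of Lemma~\ref{lem:flag}(c) amounts to the discrete Brascamp--Lieb inequality \cite{CDKSY}, which is also used in a recent converse for distributed computation \cite{Sun}. Lemma~\ref{lem:sample} is a leave-one-out argument in the spirit of \cite{BE}. Conditioning on a decoded file and averaging over the files are standard steps \cite{SWT,YMA2}. All lemmas are proved here.

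Three questions remain open. We do not treat codes that are nonlinear in both phases. For $D\ge3$ a small gap remains in the window described above. And our results are exact only in the limit of many receivers per channel law, so they do not cover the few cacheless receivers of \cite{SWT}.

Section~\ref{sec:def} defines the problem and Section~\ref{sec:prev} collects known tools. Section~\ref{sec:res} states the results. The joint cache-channel scheme is in Section~\ref{sec:scheme}, and the upper bounds are proved in Section~\ref{sec:upper} and the appendices.

\section{Problem Definition}\label{sec:def}

\subsection{Notation}
We write $[L]:=\{1,\ldots,L\}$ and $x^+:=\max\{x,0\}$. The field with $q$ elements is $\Fq$, and logarithms are binary.

\subsection{Channel model}
The BC is memoryless and has finite alphabets. There are $J$ classes of $K$ receivers each. Every receiver in class $j$ has the marginal channel law $P_{Y_j|X}$, and the joint law plays no role. We assume that
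\begin{equation}
C_0:=\max_{P_X}\min_{j\in[J]}I(X;Y_j)>0 .
\end{equation}
In the \emph{packet-erasure BC}, the input is a packet of $F$ bits, which a receiver in class $j$ loses with probability $\delta_j$.

\subsection{Message library and receiver demands}
The library $W=(W_1,\ldots,W_D)$ consists of $D\ge2$ independent files, each uniform on $\Fq^\ell$. The code designer chooses $q$ and $\ell$. A code of blocklength $n$ has \emph{rate} $R$ if $\ell\log q\ge nR$. Each receiver may demand any one file, and the demand vector $\dv$ becomes known to all terminals after the caching phase.

\subsection{Caching and delivery phases}
Each receiver in class $j$ stores a function of $W$ that takes at most $2^{nM_j}$ values, where $M_j>0$. For the demand vector $\dv$, the transmitter sends $X^n=f_\dv(W)$. Each receiver estimates its file from $\dv$, its cache and its channel outputs. The error probability is the largest, over $\dv$, of the probability that some estimate is wrong.

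A code is \emph{half-linear} if at least one of the following holds.
\begin{itemize}
\item \emph{Linear caching:} every cache is an $\Fq$-linear function of $W$. It may combine different files.
\item \emph{Linear delivery:} the channel is a packet-erasure BC, $q=2$, and every $f_\dv$ is linear.
\end{itemize}
The other phase and the decoders are unrestricted.

\subsection{Capacity-memory tradeoff}
\begin{definition}
A rate $R$ is \emph{achievable} if, for every $K$ and every $\xi>0$, there is a half-linear code of rate $R$ with $n\ge1/\xi$ and error probability at most $\xi$. The \emph{capacity-memory tradeoff} $C(M_1,\ldots,M_J)$ is the supremum of the achievable rates. We write $C(M)$ if all $M_j$ equal $M$.
\end{definition}

We also use the noise-free model of \cite{MN}. A code for it has \emph{memory} $m$ and \emph{load} $c$ if each cache takes at most $q^{m\ell}$ values and each delivery signal takes at most $q^{c\ell}$ values. It is half-linear if all caches, or all delivery signals, are $\Fq$-linear.

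\section{Previous Related Results}\label{sec:prev}

\subsection{Multicast and piggyback coding}
A common message can be sent reliably to all receivers at any rate below $C_0$. We also use the following consequence of the packing lemma \cite{EK}, which underlies \cite{Tuncel} and piggyback coding \cite{SWT}. Let a random codebook drawn from $P_X$ be indexed by a tuple of messages. A receiver in class $j$ that knows all entries but one can decode that entry if its rate is below $I(X;Y_j)$.

\subsection{Coded caching over a noise-free link}
For $K'\ge D$ receivers and an integer $0\le t\le K'$, Yu, Maddah-Ali and Avestimehr \cite{YMA} give a binary linear code with uncoded caching and no errors. Its memory is $Dt/K'$, and its load is
\[
\frac{\binom{K'}{t+1}-\binom{K'-D}{t+1}}{\binom{K'}{t}}
=\sum_{i=1}^{D}\frac{\binom{K'-i}{t}}{\binom{K'}{t}}\le\phi_D\Big(1-\frac t{K'}\Big).
\]
Since receivers can be discarded, this gives the following.

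\begin{proposition}[\cite{YMA}]\label{prop:yma}
For every number of receivers and every rational $\theta\in[0,1]$, a binary linear code has memory $D(1-\theta)$ and load $\phi_D(\theta)$.
\end{proposition}

\subsection{Exchanging caches and delivery signals}
The next device appears in demand-private caching \cite{AST}, where it has also been applied to the code above \cite{LLKL}.

\begin{proposition}\label{prop:mirror}
For every number of receivers and every rational $\theta\in[0,1]$, a binary linear code has memory $\phi_D(\theta)$ and load $D(1-\theta)$.
\end{proposition}
\begin{IEEEproof}
For $K$ real receivers, apply Proposition~\ref{prop:yma} to $D^K$ virtual receivers indexed by $\dv\in[D]^K$. Real receiver $k$ stores the virtual signal that is sent when each virtual receiver $\dv$ demands file $d_k$. For the real demand vector $\dv$, send the cache of virtual receiver $\dv$. Real receiver $k$ then holds everything from which that virtual receiver decodes $W_{d_k}$.
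\end{IEEEproof}

\section{New Results for Arbitrary Demands}\label{sec:res}

Let $\theta^*\in(0,1)$ solve $\phi_D'(\theta^*)=D$, and put $m^*:=D(1-\theta^*)$ and $c^*:=\phi_D(\theta^*)$. This is the point at which the curve of Proposition~\ref{prop:yma} has slope $-1$. Since $\phi_D'(\theta)<(1-\theta)^{-2}$, we have $m^*<\sqrt D$. Define the convex nonincreasing function
\begin{equation}
\psi_D(a):=\begin{cases}m^*+c^*-a,& 0\le a\le m^*,\\[2pt]
\phi_D\big((1-a/D)^+\big),& a\ge m^*.\end{cases}
\end{equation}
For equal caches let $\Mo:=\max\{M,C_0\}$ and $\Mu:=\min\{M,C_0\}$, and let $R_D$ be the unique positive root $R$ of
\begin{equation}\label{eq:RD}
R\,\psi_D(\Mo/R)=\Mu .
\end{equation}

\subsection{General lower bound}
\begin{theorem}[Lower bound]\label{thm:low}
$C(M)\ge R_D$.
\end{theorem}
\begin{IEEEproof}
We claim that $(m,c):=(M/R_D,C_0/R_D)$ dominates a convex combination of points on the curves of Propositions~\ref{prop:yma} and~\ref{prop:mirror}. By symmetry, assume $m\ge c$, so that $c=\psi_D(m)$. The claim is clear if $m\ge m^*$. Otherwise $m+c=m^*+c^*$ and $c^*<c\le m<m^*$, so $(m,c)$ lies on the segment from $(m^*,c^*)$ to $(c^*,m^*)$.

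For $R<R_D$ both coordinates of $(M/R,C_0/R)$ are strictly larger. We can therefore share the files between the two codes in rational proportions, and send the delivery signal as a common message.
\end{IEEEproof}

\subsection{General upper bound}
We need two constants. Let $s_1:=1$ and $s_{t+1}:=1+s_t-s_t^2/(4t)$, and put
\begin{equation}
\Delta_D:=m^*+c^*-s_D .
\end{equation}
Then $\Delta_2=0$ and $\Delta_3<0.002$. Next, let $\tau_D$ be the smaller of $D/2$ and the least $a\in(0,D]$ that satisfies
\begin{equation}\label{eq:cond}
2\beta a\le D^2(1-\beta)^3,\qquad\text{where }\beta:=D^{1/(D-1)}(1-a/D).
\end{equation}
Appendices~\ref{app:rho} and~\ref{app:exact} show that
\begin{equation}\label{eq:consts}
\Delta_D\le\frac1{\sqrt{4D-2}},\qquad \tau_D\le3\sqrt D,\qquad \tau_D\le(\sqrt2+o(1))\sqrt D .
\end{equation}

\begin{theorem}[Upper bound]\label{thm:up}
With equal caches, every achievable rate $R>0$ satisfies
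\begin{equation}
\Mu/R\ \ge\ \psi_D(\Mo/R)-\Delta_D .
\end{equation}
If $\Mo/R\ge\tau_D$, the same inequality holds without $\Delta_D$.
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:upper}.
\end{IEEEproof}

\begin{corollary}\label{cor:exact}
If $D=2$ or $\Mo>\tau_DR_D$, then $C(M)=R_D$. In all cases $C(M)\le(1+O(1/D))R_D$, uniformly in $M$ and in the channel.
\end{corollary}
\begin{IEEEproof}
In the first case Theorem~\ref{thm:up} excludes all rates slightly above $R_D$, and hence all larger ones. In general, an achievable $R>R_D$ must have $\Mo/R<\tau_D$, and so
\[
R\,\psi_D(\Mo/R)\big(1-\Delta_D/\psi_D(\tau_D)\big)\le\Mu\le R_D\,\psi_D(\Mo/R).
\]
By \eqref{eq:consts}, $\Delta_D/\psi_D(\tau_D)=O(1/D)$.
\end{IEEEproof}

\subsection{Special case of the noise-free link}
Let $c_D(m)$ be the infimum of the loads that half-linear codes with memory $m$, over any finite fields, attain for every $K$ with vanishing error probability.

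\begin{corollary}\label{cor:link}
For every $D\ge2$:
\begin{enumerate}
\item $c_D(m)=\phi_D(1-m/D)$ for $\tau_D\le m\le D$;
\item $c_D(\phi_D(\theta))=D(1-\theta)$ whenever $\theta\ge0$ and $D(1-\theta)>\tau_D$;
\item $c_D(m)\ge\phi_D(1-m/D)-\Delta_D$ for $\sqrt D\le m\le D$.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
Combine Propositions~\ref{prop:yma} and~\ref{prop:mirror} with the two bounds of Section~\ref{sec:reduce}, which apply unchanged to the noise-free link.
\end{IEEEproof}

By part 1, coding the caches brings no gain at all above $\tau_D$ files. This includes nonlinear caching, as long as the delivery is linear. For example, $\tau_{100}\le19$. With $100$ files the tradeoff is thus known exactly for $m\ge19$ and for $m\le4.26$, and $\Delta_{100}<0.051$.

\subsection{Special case of $D=2$}
Here $(m^*,c^*)=(1,3/4)$ and $\Delta_2=0$, so the bounds agree everywhere. On the noise-free link,
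\begin{equation}
c_2(m)=\begin{cases}3-\sqrt{1+4m},&0\le m\le3/4,\\ 7/4-m,&3/4\le m\le1,\\ (2-m)(4-m)/4,&1\le m\le2.\end{cases}
\end{equation}
The first branch is the limit of the Tian--Chen codes \cite{TC}. These codes, the code of \cite{YMA} and memory sharing therefore give the entire half-linear tradeoff for two files and many receivers. On any BC, $C(M)=\frac47(M+C_0)$ when $3/4\le M/C_0\le4/3$.

\subsection{Unequal cache sizes}
Define
\begin{equation}
\Phi(u,I):=\frac{u+\sqrt{u^2+4uI}}2,\qquad
R_{\rm joint}:=\max_{P_X}\min_{j\in[J]}\Phi\big(M_j/D,\,I(X;Y_j)\big).
\end{equation}

\begin{theorem}\label{thm:uneq}
Let $C:=C(M_1,\ldots,M_J)$ and $\kappa:=\min_jM_j/C$. Then $C\ge R_{\rm joint}$. If $\kappa\ge\tau_D$, then also
\begin{equation}
C\le R_{\rm joint}\big/\sqrt{1-e^{-\kappa}} .
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Sections~\ref{sec:scheme} and~\ref{sec:reduce}.
\end{IEEEproof}

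The classes interact only through the input distribution. In this regime, rate $R$ requires a cache of about $DR^2/(R+I(X;Y_j))$ in class $j$, which also tells how a cache budget should be divided.

\section{A Joint Cache-Channel Scheme for Unequal Caches}\label{sec:scheme}
The scheme is a variant of generalized coded caching \cite{SWY}, with the subfile sizes of decentralized caching \cite{MNdec}.

\subsection{Preparations}
Fix $0<R<R_{\rm joint}$. Since $C_0>0$, we may choose $P_X$ with $I(X;Y_j)>0$ and $R<\Phi(M_j/D,I(X;Y_j))$ for all $j$. Then each receiver $k$, in class $j$ say, has a number $p_k\in(0,1)$ with
\begin{equation}\label{eq:pk}
p_kDR<M_j,\qquad R\,\frac{1-p_k}{p_k}<I(X;Y_j).
\end{equation}
For each set $S$ of receivers let $\pi(S):=\prod_{k\in S}p_k\prod_{k\notin S}(1-p_k)$. Split each file $W_i$ into parts $W_{i,S}$ of rates $R\pi(S)$.

\subsection{Caching and delivery phases}
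Receiver $k$ stores all $W_{i,S}$ with $k\in S$, which takes rate $p_kDR$. For each nonempty $S$, the transmitter uses $n\pi(S)$ channel symbols to send the tuple $(W_{d_k,S\setminus\{k\}})_{k\in S}$ with a random codebook drawn from $P_X$.

\subsection{Analysis}
Receiver $k\in S$ knows every entry of this tuple except its own. That entry has rate $R\pi(S\setminus\{k\})/\pi(S)=R(1-p_k)/p_k$ per symbol, so by \eqref{eq:pk} it is decoded reliably. The receiver thus obtains all parts of its file that it has not stored. Rounding does not affect the strict inequalities \eqref{eq:pk}. This proves $C\ge R_{\rm joint}$.

\section{Upper Bound for General BCs under Arbitrary Demands}\label{sec:upper}
From now on, entropies are measured in files, that is, in units of $\ell\log q$ bits. All upper bounds follow from one statement.

\begin{theorem}\label{thm:main}
Let $L\ge D$. Let $A_1,\ldots,A_L$ and $B_\dv$, $\dv\in[D]^L$, be discrete random variables such that
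\[
H(W_{d_k}|A_k,B_\dv)\le\eta\qquad\text{for all }k\text{ and }\dv .
\]
Suppose that all $A_k$, or all $B_\dv$, are linear functions of $W$. Suppose also that the average of $I(W;A_k)$ over $k$ is at most $a$, and that the average of $I(W;B_\dv)$ over $\dv$ is at most $b$. Put $\epsilon:=\eta+3D\sqrt{D/L}$. Then
\begin{align}
b+D\epsilon&\ge\psi_D(a)-\Delta_D,\label{eq:main1}\\
b+D\epsilon&\ge\phi_D\big((1-a/D)^+\big)\ge\psi_D(a)\qquad\text{if }a\ge\tau_D.\label{eq:main2}
\end{align}
\end{theorem}

\subsection{Proof of Theorems~\ref{thm:up} and~\ref{thm:uneq} from Theorem~\ref{thm:main}}\label{sec:reduce}
Let $R>0$ be achievable. Fix $L$, take $K=D^L$, and consider codes with $\xi\to0$. By Fano's inequality, the equivocation $\eta$ at each receiver tends to $0$. Afterwards we let $L\to\infty$, so that $\epsilon\to0$. Assume first that the caching is linear.

\emph{First bound.} For $\dv\in[D]^L$, let receiver $k\le L$ of every class demand file $d_k$, and let all other receivers demand file $1$. Let $P_X$ be the input distribution averaged over $\dv$ and over time. Fix a class $j$. Let $A_k$ be the cache of its $k$th receiver, and let $B_\dv$ be the output of the channel $P_{Y_j|X}$ for the input $f_\dv(W)$. The channel is memoryless and mutual information is concave in the input law, so Theorem~\ref{thm:main} applies with $a=M_j/R$ and $b=I(X;Y_j)/R$. Passing to a subsequence on which $P_X$ converges, we obtain one distribution $P_X$ such that, for every $j$,
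\begin{align}
I(X;Y_j)/R&\ge\psi_D(M_j/R)-\Delta_D,\label{eq:first1}\\
I(X;Y_j)/R&\ge\phi_D\big((1-M_j/(DR))^+\big)\qquad\text{if }M_j/R\ge\tau_D.\label{eq:first2}
\end{align}
With equal caches, some class has $I(X;Y_j)\le C_0$. This proves Theorem~\ref{thm:up} for $M\ge C_0$.

\emph{Second bound.} Now index the receivers of each class by $\dv\in[D]^L$. Consider $L$ demand vectors, in the $k$th of which receiver $\dv$ demands file $d_k$. Average the input distribution over these $L$ vectors and over time, and pick a class with $I(X;Y_j)\le C_0$. Let $A_k$ be the channel output of this class under the $k$th demand vector, and let $B_\dv$ be the cache of its receiver $\dv$. Theorem~\ref{thm:main} applies with $a=C_0/R$ and $b=M/R$. This proves Theorem~\ref{thm:up} for $M\le C_0$.

\emph{Linear delivery.} Given the erasure pattern, the channel output is a linear function of $W$. For fixed $L$ there are only finitely many receivers and demand vectors. By Markov's inequality and the law of large numbers, each class $j$ therefore has one pattern with at most $n(1-\delta_j+o(1))$ received packets under which all its decoders err with probability $o(1)$, for all demands. Fix that pattern and argue as above. The same bounds follow, with $P_X$ uniform and $I(X;Y_j)=F(1-\delta_j)$.

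\emph{Unequal caches.} Suppose that $\kappa\ge\tau_D$. Every achievable $R$ has $M_j/R\ge\kappa$ for all $j$. Put $u:=M_j/D$. If $R>u$, then \eqref{eq:first2} with $\theta=1-u/R$ gives
\[
I(X;Y_j)\ge R\,\frac{\theta(1-\theta^D)}{1-\theta}\ge\frac{R(R-u)}u\,(1-e^{-\kappa}).
\]
Hence $R\le\Phi\big(u,I(X;Y_j)/(1-e^{-\kappa})\big)\le\Phi(u,I(X;Y_j))/\sqrt{1-e^{-\kappa}}$, and this is trivially true if $R\le u$. This completes the proof of Theorem~\ref{thm:uneq}.

\subsection{Layers of the library}
We identify a subspace $T$ of linear forms on $\Fq^{D\ell}$ with the values that these forms take at $W$. Each file $W_i$ is such a subspace, and $W$ is the whole space. Since $H(T)=\dim(T)/\ell$, entropy is modular on subspaces, and
\begin{equation}\label{eq:cap}
I(P;Q|T)=H\big((P+T)\cap(Q+T)\,\big|\,T\big)
\end{equation}
for any three subspaces $P,Q,T$.

Write $[U,U']$ for the set of subspaces between $U$ and $U'$. A function $g$ on it is \emph{supermodular} if $g(P+Q)+g(P\cap Q)\ge g(P)+g(Q)$. We call it a \emph{profile} if, in addition, $g(U)=0$ and $0\le g(Q)-g(P)\le H(Q|P)$ whenever $P\subseteq Q$. For any random variable $A$, linear or not,
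\[
Q\mapsto I(Q;A|U)
\]
is a profile, because $H(Q)$ is modular and $H(Q,A)$ is submodular in $Q$. Averages of profiles are profiles.

\begin{lemma}\label{lem:compare}
Let $U_1\subseteq U_2$, let $g_1$ be supermodular on $[U_1,U']$, and let $g_2$ be supermodular on $[U_2,U']$. Each has a largest maximizer. If $g_2-g_1$ is nondecreasing on $[U_2,U']$, then the largest maximizer of $g_1$ is contained in that of $g_2$.
\end{lemma}

\begin{lemma}\label{lem:flag}
Let $g$ be a profile on $[U,U']$, and let $T(\alpha)$ be the largest maximizer of $g(Q)-\alpha H(Q)$.
\begin{enumerate}
\item[(a)] There are a chain $U=T_0\subset\cdots\subset T_N=U'$ and slopes $1\ge\mu_1>\cdots>\mu_N\ge0$ such that $T(\alpha)=T_l$, where $l$ is the number of slopes that are at least $\alpha$. For $Q\in[T_{l-1},T_l]$,
\[
g(Q)-g(T_{l-1})\le\mu_l\,H(Q|T_{l-1}),\qquad\text{with equality for }Q=T_l.
\]
\item[(b)] Every profile $g'$ on $[U,U']$ satisfies $g'(Q)\le\sum_l\big[g'((Q+T_{l-1})\cap T_l)-g'(T_{l-1})\big]$.
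\item[(c)] $g(Q)\le\int_0^1H(Q\cap T(\alpha)\,|\,U)\,d\alpha$, with equality for $Q=U'$.
\end{enumerate}
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:flag}. The next one shows that the inequality in (a) survives random sampling. Its error term does not depend on the number of subspaces, or on $\ell$.

\begin{lemma}\label{lem:sample}
Let $g_1,\ldots,g_L$ be profiles on $[U,U']$, and let $0\le\mu\le1$. Suppose that their average at $Q$ is at most $\mu H(Q|U)$, for every $Q$. Let $S$ contain each $k\in[L]$ independently with probability $\Lambda/L$, where $1\le\Lambda\le L$. Then
\begin{equation}
\E\max_{Q\in[U,U']}\Big[\sum_{k\in S}g_k(Q)-\big(\Lambda\mu+\sqrt\Lambda\big)H(Q|U)\Big]\le2\sqrt\Lambda\,H(U'|U).
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:sample}.
\end{IEEEproof}

\subsection{The recursion}
Let $\dv$ be uniform on $[D]^L$. For a subspace $T$ define
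\begin{equation}
x(T):=H(W|T),\qquad y(T):=\frac1L\sum_{k=1}^LH(W|A_k,T),\qquad r(T):=\E\,I(W;B_\dv|T).
\end{equation}
All three are nonnegative and nonincreasing in $T$, and $y$ is supermodular. For $\theta\in[0,1]$, let $U^\theta$ be the largest maximizer of $y-\theta x$ on $[U,W]$. By Lemma~\ref{lem:compare}, $U^\theta$ grows with $U$ and with $\theta$.

Apply Lemma~\ref{lem:flag} to $g(Q)=\frac1L\sum_kI(Q;A_k|U)$ on $[U,W]$, and put $\theta_l:=1-\mu_l$ and $h_l:=H(T_l|T_{l-1})$. Up to a constant, $y(Q)-\theta x(Q)$ equals $g(Q)-(1-\theta)H(Q)$. Hence $U^\theta=T(1-\theta)$, and
\begin{equation}\label{eq:layers}
x(U^\theta)=\sum_{l:\,\theta_l>\theta}h_l,\qquad
y(U^\theta)=\sum_{l:\,\theta_l>\theta}\theta_lh_l,\qquad
y(U)=\sum_l\theta_lh_l=\int_0^1x(U^\theta)\,d\theta .
\end{equation}

\begin{lemma}\label{lem:key}
For every subspace $T$ and every file $i$,
\begin{equation}\label{eq:key}
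r(T)\ge y(T)-y(T+W_i)+\int_0^1r\big((T+W_i)^\theta\big)\,d\theta-\epsilon .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Put $U:=T+W_i$ and take the chain just described, which does not depend on $\dv$. Let $S:=\{k:d_k=i\}$ and $\Lambda:=L/D$.

\emph{Step 1: decoding.} One of $A_k$ and $B_\dv$ is a function of $W$, so $I(A_k;B_\dv|W)=0$. For $k\in S$ this gives
\begin{align*}
I(W;B_\dv|T)&\ge I(W;B_\dv|T,A_k)=I(W_i;B_\dv|T,A_k)+I(W;B_\dv|U,A_k)\\
&\ge H(W_i|T,A_k)-\eta+I(W;B_\dv|U)-I(A_k;B_\dv|U).
\end{align*}
That is,
\begin{equation}\label{eq:step1}
I(W_i;B_\dv|T)\ge H(W_i|T,A_k)-\eta-I(A_k;B_\dv|U).
\end{equation}

\emph{Step 2: passing to subspaces.} Put $b_l(\dv):=I(T_l;B_\dv|T_{l-1})$. We claim that, for each $\dv$, there are subspaces $Q_l(\alpha)\in[T_{l-1},T_l]$, not depending on $k$, such that
\begin{equation}\label{eq:step2}
\int_0^1H(Q_l(\alpha)|T_{l-1})\,d\alpha=b_l(\dv),\qquad
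I(A_k;B_\dv|U)\le\sum_l\int_0^1I(Q_l(\alpha);A_k|T_{l-1})\,d\alpha .
\end{equation}
If $B_\dv$ is linear, take $Q_l(\alpha):=(B_\dv+T_{l-1})\cap T_l$ for all $\alpha$. The equality is \eqref{eq:cap}. The inequality is Lemma~\ref{lem:flag}(b) for the profile $I(\,\cdot\,;A_k|U)$ at $Q=B_\dv+U$.

If the $A_k$ are linear, put $A_{k,l}:=(A_k+T_{l-1})\cap T_l$. Lemma~\ref{lem:flag}(b) for the profile $I(\,\cdot\,;B_\dv|U)$ at $Q=A_k+U$ gives
\[
I(A_k;B_\dv|U)\le\sum_lI(A_{k,l};B_\dv|T_{l-1}).
\]
Let $Q_l(\alpha)$ be the maximizers of Lemma~\ref{lem:flag} for the profile $I(\,\cdot\,;B_\dv|T_{l-1})$ on $[T_{l-1},T_l]$. Then \eqref{eq:step2} follows from part (c), because $H(A_{k,l}\cap Q_l(\alpha)|T_{l-1})=I(Q_l(\alpha);A_k|T_{l-1})$ by \eqref{eq:cap}.

\emph{Step 3: sampling.} Put $\lambda_l:=\Lambda\mu_l+\sqrt\Lambda$ and
\[
\Gamma_l(S):=\max_{Q\in[T_{l-1},T_l]}\Big[\sum_{k\in S}I(Q;A_k|T_{l-1})-\lambda_lH(Q|T_{l-1})\Big].
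\]
By \eqref{eq:step2}, $\sum_{k\in S}I(A_k;B_\dv|U)\le\sum_l\big(\lambda_lb_l(\dv)+\Gamma_l(S)\big)$. By Lemmas~\ref{lem:flag}(a) and~\ref{lem:sample}, $\E\,\Gamma_l(S)\le2\sqrt\Lambda\,h_l$. Also $\sum_lb_l(\dv)\le\sum_lh_l\le D-1$. Therefore
\begin{equation}\label{eq:step3}
\E\sum_{k\in S}I(A_k;B_\dv|U)\le\Lambda\sum_l\mu_l\,\E\,b_l(\dv)+3(D-1)\sqrt\Lambda .
\end{equation}

Now sum \eqref{eq:step1} over $k\in S$ and take expectations. We have $0\le I(W_i;B_\dv|T)\le1$ and $\E\big||S|-\Lambda\big|\le\sqrt\Lambda$, so the left side is at most $\Lambda(r(T)-r(U))+\sqrt\Lambda$. The terms $H(W_i|T,A_k)$ contribute $\Lambda(y(T)-y(U))$. Using \eqref{eq:step3} and $r(U)=\sum_l\E\,b_l(\dv)$, we obtain
\[
r(T)\ge y(T)-y(U)+\sum_l\theta_l\,\E\,b_l(\dv)-\epsilon .
\]
Finally, $r(U^\theta)=\sum_{l:\theta_l>\theta}\E\,b_l(\dv)$, whose integral over $\theta$ is the last sum.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:main}}
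Define functions on $[0,1]$ by $\rho_1(\theta):=\theta$ and
\begin{equation}\label{eq:rho}
\rho_t(\theta):=\min_{0\le u\le\theta}\big[u+u\rho_{t-1}(u)+t(\theta-u)\big].
\end{equation}

\begin{lemma}\label{lem:rho}
Each $\rho_t$ is convex and nondecreasing, and $\rho_t=\phi_t$ on $[0,1/2]$. Moreover, $\rho_D(\theta)\ge\psi_D(D(1-\theta))-\Delta_D$ on $[0,1]$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:rho}.
\end{IEEEproof}

Suppose that a subspace $T$ contains all files outside a set $\A$ of $t$ files. We show by induction on $t$ that
\begin{equation}\label{eq:ind}
r(T)\ge\frac{x(T)}t\,\rho_t\Big(\frac{y(T)}{x(T)}\Big)-t\epsilon,
\end{equation}
where the first term on the right is $0$ if $x(T)=0$. For $t=1$ this is \eqref{eq:key}.

Let $t\ge2$, and write $x=x(T)>0$ and $y=y(T)$. For $i\in\A$ put $U:=T+W_i$. The $\theta_l$ increase with $l$, so \eqref{eq:layers} gives $y(U^\theta)/x(U^\theta)\ge y(U)/x(U)$ whenever $x(U^\theta)>0$. Apply the induction hypothesis to $U^\theta$, use the monotonicity of $\rho_{t-1}$, and integrate with \eqref{eq:layers}. This yields
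\[
\int_0^1r(U^\theta)\,d\theta\ge\frac{\Omega(x(U),y(U))}{t-1}-(t-1)\epsilon,
\qquad \Omega(x',y'):=y'\rho_{t-1}(y'/x'),
\]
with $\Omega(0,0):=0$. The function $\Omega$ is nonincreasing in $x'$. It is jointly convex, being the perspective of the convex function $u\rho_{t-1}(u)$.

Let $\bar x$ and $\bar y$ be the averages of $x(T+W_i)$ and $y(T+W_i)$ over $i\in\A$. By subadditivity, $\sum_{i\in\A}H(W_i|T)\ge H(W|T)$, and the same holds given $A_k$. Hence
\begin{equation}\label{eq:han}
\bar x\le(1-1/t)\,x,\qquad\bar y\le(1-1/t)\,y .
\end{equation}
Define $u\le y/x$ by $\bar y=(1-1/t)xu$. Averaging \eqref{eq:key} over $i\in\A$ and using Jensen's inequality,
\[
r(T)+t\epsilon\ge y-\bar y+\frac{\Omega\big((1-1/t)x,\bar y\big)}{t-1}
=\frac xt\Big[u+u\rho_{t-1}(u)+t\Big(\frac yx-u\Big)\Big].
\]
By \eqref{eq:rho}, this proves \eqref{eq:ind}.

Take $T=0$ and $t=D$. Since $r(0)\le b$ and $y(0)\ge D-a$, we get $b+D\epsilon\ge\rho_D((1-a/D)^+)$. Lemma~\ref{lem:rho} now gives \eqref{eq:main1}, and it gives \eqref{eq:main2} for $a\ge D/2$.

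The minimum in \eqref{eq:rho} lets the caches gain from combining files at each level separately. In fact, combining a few files has a cost at all higher levels. The following lemma accounts for that cost and completes the proof.

\begin{lemma}\label{lem:exact}
If $a\in(0,D]$ satisfies \eqref{eq:cond}, then so does every larger $a\le D$, and $b+D\epsilon\ge\phi_D(1-a/D)$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:exact}.
\end{IEEEproof}

\appendices

\section{Proof of Lemmas~\ref{lem:compare} and~\ref{lem:flag}}\label{app:flag}
Let $P$ maximize $g_1$ and let $Q$ maximize $g_2$. If $g_2-g_1$ is nondecreasing, then
\[
g_2(P+Q)-g_2(Q)\ge g_1(P+Q)-g_1(Q)\ge g_1(P)-g_1(P\cap Q)\ge0,
\]
so $P+Q$ also maximizes $g_2$. The case $g_1=g_2$ shows that a largest maximizer exists, and the general case gives the inclusion. This proves Lemma~\ref{lem:compare}.

In Lemma~\ref{lem:flag}, $T(\alpha)$ therefore shrinks as $\alpha$ grows. It equals $U'$ for $\alpha\le0$ and $U$ for $\alpha>1$. Let $\mu_1>\cdots>\mu_N$ be the points at which it jumps. By continuity, both $T_{l-1}$ and $T_l$ maximize $g-\mu_lH$, which is (a).

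For (b), put $Q_l:=(Q\cap T_l)+T_{l-1}=(Q+T_{l-1})\cap T_l$. Supermodularity gives
\[
g'(Q\cap T_l)-g'(Q\cap T_{l-1})\le g'(Q_l)-g'(T_{l-1}),
\]
and we sum over $l$. For (c), combine (b) for $g'=g$ with (a) and with $H(Q_l|T_{l-1})=H(Q\cap T_l)-H(Q\cap T_{l-1})$. We obtain
\[
g(Q)\le\sum_l\mu_l\big[H(Q\cap T_l)-H(Q\cap T_{l-1})\big]=\int_0^1H(Q\cap T(\alpha)|U)\,d\alpha .
\]
All steps are equalities for $Q=U'$.

\section{Proof of Lemma~\ref{lem:sample}}\label{app:sample}
For $s\ge0$, let $T_S(s)$ be the largest maximizer of $\sum_{k\in S}g_k(Q)-sH(Q|U)$, and put $w(s):=\E\,H(T_S(s)|U)$. Since $H(Q|U)-g_k(Q)$ and $H(Q|U)$ are nondecreasing, Lemma~\ref{lem:compare} shows that $w$ is nonincreasing and that
\[
T_{S\cup\{k\}}(s+1)\subseteq T_S(s)\qquad\text{for all }S\text{ and }k.
\]
The maximum is nonnegative, as $Q=U$ shows. Also, $S\cup\{k\}$ has the law of $S$ conditioned on $k\in S$. Hence
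\begin{align*}
(s+1)\,w(s+1)&\le\E\sum_{k\in S}g_k\big(T_S(s+1)\big)
=\frac\Lambda L\sum_{k=1}^L\E\,g_k\big(T_{S\cup\{k\}}(s+1)\big)\\
&\le\frac\Lambda L\sum_{k=1}^L\E\,g_k\big(T_S(s)\big)\le\Lambda\mu\,w(s).
\end{align*}
As a function of $s$, the maximum is piecewise linear with slope $-H(T_S(s)|U)$, and it vanishes for $s\ge L$. At $\lambda:=\Lambda\mu+\sqrt\Lambda$ its expectation is therefore
\[
\int_\lambda^\infty w(s)\,ds\le\sum_{i\ge0}w(\lambda+i)\le H(U'|U)\sum_{i\ge0}\Big(\frac{\Lambda\mu}\lambda\Big)^i=\big(1+\mu\sqrt\Lambda\big)H(U'|U).
\]
This is at most $2\sqrt\Lambda\,H(U'|U)$.

\section{Proof of Lemma~\ref{lem:rho} and of the Bound on $\Delta_D$}\label{app:rho}
If $\rho_{t-1}$ is nonnegative, convex and nondecreasing, then so is $u+u\rho_{t-1}(u)$. By \eqref{eq:rho}, $\rho_t(0)=0$, and the right derivatives satisfy
\[
\rho_t'(\theta)=\min\{1+\rho_{t-1}(\theta)+\theta\rho_{t-1}'(\theta),\ t\}.
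\]
So $\rho_t$ has the same three properties. Now $\phi_t(\theta)=\theta+\theta\phi_{t-1}(\theta)$, and $\phi_t'(1/2)=\sum_{i\le t}i2^{1-i}\le t$. By induction, $\rho_t=\phi_t$ on $[0,1/2]$, and $\rho_t'\le\min\{\phi_t',t\}$ everywhere.

The function $\psi_D(D(1-\theta))$ has derivative $\min\{\phi_D'(\theta),D\}$. Its excess over $\rho_D(\theta)$ is thus largest at $\theta=1$, where it equals $m^*+c^*-\rho_D(1)$. It remains to show that $\rho_t(1)\ge s_t$.

Put $\sigma:=\rho_t(1)\le t$. Since $\rho_t'\le t$, we have $\rho_t(1-v)\ge\sigma-tv$, and so
\[
\rho_{t+1}(1)\ge\min_{0\le v\le1}\big[1+tv+(1-v)(\sigma-tv)\big]\ge1+\sigma-\frac{\sigma^2}{4t}.
\]
The right side increases in $\sigma$ on $[0,2t]$. Induction gives $\rho_t(1)\ge s_t$, which proves the lemma.

To bound $\Delta_D$, note first that
\[
m^*+c^*\le\min_\theta\Big[D(1-\theta)+\frac\theta{1-\theta}\Big]=2\sqrt D-1 .
\]
Next we show that $s_t\ge u_t-1$ for $t\ge2$, where $u_t:=\sqrt{4t-2}$. This holds for $s_2=7/4$. If it holds for $t$, then the monotonicity above gives $s_{t+1}+1\ge u_t+(1+2u_t)/(4t)$. The square of the right side is
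\[
4t+2+\frac{8t(u_t-2)+4u_t-7}{16t^2}\ \ge\ u_{t+1}^2 .
\]
Hence $\Delta_D\le2\sqrt D-\sqrt{4D-2}\le1/\sqrt{4D-2}$.

\section{Proof of Lemma~\ref{lem:exact} and of the Bounds on $\tau_D$}\label{app:exact}
Put $\nu:=1-a/D$ and $\gamma:=D^{1/(D-1)}$, so that $\beta=\gamma\nu$. Condition \eqref{eq:cond} forces $\beta<1$. As $a$ grows from such a value, $\beta$ and $a/(1-\beta)$ both decrease, so the condition persists. The bound on $b$ is trivial for $\nu=0$, and we assume $\nu>0$.

\subsection{Averaging over sublibraries}
For $\A\subseteq[D]$, let $U_\A$ be the sum of the files outside $\A$, and put
\[
Z_\A(\theta):=\max_{T\supseteq U_\A}\big[y(T)-\theta x(T)\big]=\int_\theta^1x(U_\A^u)\,du .
\]
The second equality follows from \eqref{eq:layers}. Let $Z_t(\theta)$, $x_t(\theta)$ and $r_t(\theta)$ be the averages of $Z_\A(\theta)$, $x(U_\A^\theta)$ and $r(U_\A^\theta)$ over all $\A$ of size $t$. All three vanish for $t=0$. Define
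\[
z_t:=Z_t/t,\qquad G_t:=(t-1)Z_t-tZ_{t-1}.
\]
Then
\begin{equation}\label{eq:G}
Z_t-Z_{t-1}=z_t+\frac{G_t}t,\qquad z_{t-1}=z_t-\frac{G_t}{t(t-1)}\quad(t\ge2).
\end{equation}

The quantity $G_t(\theta)$ is monotone in both arguments. For distinct $i,i'\in\A$, take maximizers for $\A\setminus\{i\}$ and $\A\setminus\{i'\}$, and form their intersection and their sum. Supermodularity of $y-\theta x$ gives
\[
Z_{\A\setminus\{i\}}+Z_{\A\setminus\{i'\}}\le Z_\A+Z_{\A\setminus\{i,i'\}}.
\]
Hence $G_{t+1}-G_t=t(Z_{t+1}-2Z_t+Z_{t-1})\ge0$, and $G_t\ge G_1=0$. Next, $U_{\A\setminus\{i\}}^\theta\supseteq U_\A^\theta+W_i$, so \eqref{eq:han} gives $tx_{t-1}\le(t-1)x_t$. Therefore $G_t(\theta)=\int_\theta^1[(t-1)x_t(u)-tx_{t-1}(u)]\,du$ is nonincreasing in $\theta$.

\subsection{Unrolling the recursion}
Apply \eqref{eq:key} to $T=U_\A^\theta$ and $i\in\A$. By the definition of $Z$,
\[
y(T)-y(T+W_i)\ge Z_\A(\theta)-Z_{\A\setminus\{i\}}(\theta)+\theta\big[x(T)-x(T+W_i)\big].
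\]
By Lemma~\ref{lem:compare}, $(T+W_i)^u\subseteq U_{\A\setminus\{i\}}^{\max\{\theta,u\}}$. Averaging over $\A$ and $i$, and using \eqref{eq:han}, we get
\begin{equation}\label{eq:rec}
r_t(\theta)\ge Z_t(\theta)-Z_{t-1}(\theta)+\frac{\theta x_t(\theta)}t+\int_0^1r_{t-1}(\max\{\theta,u\})\,du-\epsilon .
\end{equation}

Let $\Theta_0:=0$, and let $\Theta_m$ be the maximum of $m$ independent uniform variables on $[0,1]$. Then $\E\,Z_t(\Theta_m)=\int_0^1u^mx_t(u)\,du$, so $\E[\Theta_mx_t(\Theta_m)]=m\,\E\,Z_t(\Theta_m)$. Iterate \eqref{eq:rec}, starting from $b\ge r_D(0)$, and use \eqref{eq:G}:
\begin{equation}\label{eq:unroll}
b+D\epsilon\ge\sum_{m=0}^{D-1}\E\Big[(m+1)\,z_{D-m}(\Theta_m)+\frac{G_{D-m}(\Theta_m)}{D-m}\Big].
\end{equation}

Each integrand is nonnegative, so we may keep only the event $\Theta_m\le\nu$. It has probability $\nu^m$, and on it $\Theta_m$ is distributed as $\nu\Theta_m$. Put $e_l:=\E\,G_{D-l}(\nu\Theta_l)$. The two monotonicity properties of $G$ give
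\[
e_0\ge e_1\ge\cdots\ge e_{D-1}=0,\qquad \E\,G_{D-l}(\nu\Theta_m)\le e_l\quad\text{for }m\ge l.
\]
Choosing $T=0$ in the definition of $Z_D$ shows that $z_D(\theta)\ge\nu-\theta$. Hence $(m+1)\,\E\,z_D(\nu\Theta_m)\ge\nu$. Expressing $z_{D-m}$ through $z_D$ by \eqref{eq:G}, we turn \eqref{eq:unroll} into
\begin{equation}\label{eq:balance}
b+D\epsilon\ge\phi_D(\nu)+\sum_{m=0}^{D-1}\nu^m\Big[\frac{e_m}{D-m}-(m+1)\sum_{l<m}\frac{e_l}{(D-l)(D-l-1)}\Big].
\end{equation}

\subsection{The correction is nonnegative}
The sequence $(e_l)$ is a nonnegative combination of the sequences that equal $1$ for $l<p$ and $0$ otherwise, where $1\le p\le D-1$. It suffices to treat one of these. With $m':=\min\{m,p\}$, the sum in \eqref{eq:balance} then equals
\[
\sum_{l<p}\frac{\nu^l}{D-l}-\sum_{m=1}^{D-1}\frac{(m+1)\,m'\,\nu^m}{D(D-m')} .
\]
Convexity of $-\log(1-m/D)$ on $[0,D-1]$ gives $D/(D-m')\le D/(D-m)\le\gamma^m$. The sum is therefore at least
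\[
\frac1D\sum_{l<p}\nu^l-\frac1{D^2}\sum_{l<p}\omega_l,\qquad
\omega_l:=\sum_{m>l}(m+1)\beta^m=\beta^l\sum_{i\ge1}(l+i+1)\beta^i .
\]
Since $\beta\ge\nu$, the ratio $\omega_l/\nu^l$ increases with $l$. Consequently
\[
\frac{\sum_{l<p}\omega_l}{\sum_{l<p}\nu^l}\le\frac{\sum_{l\ge0}\omega_l}{\sum_{l\ge0}\nu^l}=\frac{2\beta(1-\nu)}{(1-\beta)^3}\le D,
\]
where the last step is \eqref{eq:cond}. This proves Lemma~\ref{lem:exact}.

\subsection{The size of $\tau_D$}
If $D\le36$, then $\tau_D\le D/2\le3\sqrt D$. Otherwise put $s:=\sqrt D$. We have $(1+1/s)^{s^2-1}\ge e^{s-1}\ge s^2$, so $\gamma\le1+1/s$. For $a=3s$ this gives $1-\beta\ge2/s$, and then $D^2(1-\beta)^3\ge8s\ge2\beta a$. Thus $\tau_D\le3\sqrt D$.

Finally, $\gamma=1+O((\log D)/D)$. For $a=c\sqrt D$ with $c$ fixed, the two sides of \eqref{eq:cond} are $(2c+o(1))\sqrt D$ and $(c^3+o(1))\sqrt D$. The condition therefore holds for all large $D$ if $c>\sqrt2$.

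\end{document}
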